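\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\T{{\mathcal T}}
\newcommand\W{{\mathcal W}}
\newcommand\radd{\mathsf{add}}
\newcommand\rflip{\mathsf{flip}}
\newcommand\rwait{\mathsf{wait}}
\DeclareMathOperator\rist{rist}
\DeclareMathOperator\Rist{Rist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}
\title{Engel elements in branch groups and automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We describe the Engel elements of every branch group. If there is
  one besides the identity, then the group has a normal $p$-subgroup
  of finite index, and the Engel elements are precisely the elements
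  of that subgroup whose order is at most a threshold
  $e\in\{p,p^2,\dots,\infty\}$. Recognizing Engel elements is
  therefore decidable in every branch automaton group.

  Bartholdi proved that the threshold of the first Grigorchuk group is
  $2$. We show that every prime power is the threshold of a regular
  branch group generated by a bounded automaton.

  We show next that GGS groups of odd prime degree, among them all
  Gupta--Sidki groups, have no non-trivial Engel element.

  Finally, we construct an infinite Engel $2$-group generated by
  finitely many finite-state transformations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
There are two classical sources of infinite, finitely generated
torsion groups. One is Golod's counting argument~\cite{golod}. The
other is the action of automata on words, as in the groups of
Grigorchuk~\cite{grigorchuk} and of Gupta and Sidki~\cite{gupta-sidki}.
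Golod's method also produces finitely generated Engel groups that are
not nilpotent, so one would like to know how the Engel condition
behaves in groups of the second kind.

Bartholdi~\cite{bartholdi16,bartholdi17} settled two cases with the
help of a computer. The non-trivial Engel elements of the first
Grigorchuk group are its involutions, and the Gupta--Sidki $3$-group
has none. In both cases the order of an element decides whether it is
Engel.

In this text we show that this is a general feature of branch groups,
and we find all the finite bounds on the order that can occur. The
bound need not be $1$ or $2$: it can be any prime power, even for
groups generated by bounded automata. We also treat the periodic GGS
groups, which earlier work had left open, and we exhibit finite
automata that generate a non-nilpotent Engel group. None of our proofs
uses a computer.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
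\section{Self-similar groups and branch groups}
Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$. A
\emph{$p$-group} is a group, possibly infinite, in which every element
has order a power of the prime $p$.

Let $\T$ be a rooted tree in which all vertices of a given level have
the same finite number, at least $2$, of children. Write $|v|$ for the
level of a vertex $v$ and $\T_v$ for the subtree below it. If $G$ is a
group of automorphisms of $\T$, then $\rist(v)$ is the subgroup of $G$
fixing all vertices outside $\T_v$. The direct product
$\Rist(m)=\prod_{|v|=m}\rist(v)$ is normal in $G$.

\begin{definition}[see~\cite{bgs}]
  Assume that $G$ is transitive on every level. It is \emph{weakly
  branch} if $\Rist(m)\neq1$ for all $m$, and \emph{branch} if
  $\Rist(m)$ has finite index for all $m$.
\end{definition}
Level-transitive groups are infinite, so branch groups are weakly
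branch.

Let now $\T=X^*$ be the tree of words over a finite alphabet. The
\emph{state} $g@v$ of an automorphism $g$ is defined by
$(vw)^g=v^g\,w^{g@v}$. We write $v*g$ for the automorphism that has
state $g$ at $v$ and fixes all words not starting with $v$. We have
\[(gh)@v=(g@v)(h@v^g),\qquad g^{-1}@v^g=(g@v)^{-1}.\]
Thus a word in some automorphisms traces a \emph{path} starting from
$v$, and its state at $v$ is the product of the states met along that
path.

An automorphism is \emph{finite-state} if it has finitely many
distinct states. An \emph{automaton group} is generated by a finite
set that is closed under taking states; such a group has solvable word
problem. The automaton is \emph{bounded} if each generator has a
bounded number of non-trivial states per level. A level-transitive
automaton group $G$ is \emph{regular branch} if it has a finite-index
subgroup $K$ with $v*K\le K$ for all $v$. It is then branch, because
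the stabilizer of level $m$ embeds in $G^{X^m}$.

\begin{example}[GGS groups]\label{ex:ggs}
  Let $X=\Z/d$, and fix a non-zero vector
  $(\epsilon_1,\dots,\epsilon_{d-1})$ with entries in $\Z/d$. Let $a$
  add $1$ to the first letter. Let $b$ fix the first letter, with
  \[b@0=b,\qquad b@i=a^{\epsilon_i}\quad(i\neq0).\]
  Then $\langle a,b\rangle$ is a \emph{GGS group of degree $d$}. Using
  several such elements $b$ gives a \emph{multi-GGS group}. The
  Gupta--Sidki groups have odd prime degree and vector
  $(1,-1,0,\dots,0)$. The second Grigorchuk group has degree $4$ and
  vector $(1,0,1)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Engel identities}
Put $E_0(g,h)=g$ and $E_{c+1}(g,h)=[E_c(g,h),h]$. An element $h\in G$
is (left) \emph{Engel} if for every $g\in G$ there is $c$ with
$E_c(g,h)=1$. The group $G$ is \emph{Engel} if all its elements are.

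\begin{theorem}\label{thm:main}
  Let $G$ be a branch group that has a non-trivial Engel element. Then
  there are a prime $p$ and a number $e\in\{p,p^2,\dots,\infty\}$ such
  that the largest normal $p$-subgroup $P$ of $G$ has finite index, and
  \[h\in G\text{ is Engel}\iff h\in P\text{ and $h$ has order at most }e.\]
\end{theorem}
We call $e$ the \emph{threshold} of $G$, and we set $e=1$ if $G$ has no
non-trivial Engel element. In a branch $p$-group with finite
threshold, the Engel elements are thus the solutions of $h^e=1$.

\begin{corollary}\label{cor}
  Let $G$ be a branch group.
  \begin{enumerate}
  \item If $G$ is finitely generated with solvable word problem, for
    instance if it is an automaton group, then it is decidable whether
    a given $h\in G$ is Engel.
  \item The Engel elements of $G$ form a subgroup if and only if
    $e\in\{1,\infty\}$.
  \end{enumerate}
\end{corollary}

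Theorem~\ref{thm:main} cannot be sharpened by excluding any finite
value of $e$:

\begin{theorem}\label{thm:all}
  For every power $q>1$ of a prime $p$ there is a regular branch
  $p$-group, generated by a bounded automaton, in which $h$ is Engel
  if and only if $h^q=1$.
\end{theorem}

For the classical examples, on the other hand, we prove:

\begin{theorem}\label{thm:ggs}
  \begin{enumerate}
  \item A branch group that contains a GGS group of prime degree has
    no non-trivial Engel element. No GGS or multi-GGS group of odd
    prime degree has one.
  \item No infinite GGS group of prime power degree is Engel. In the
    second Grigorchuk group, $h$ is Engel if and only if $h^2=1$.
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:engel}
  There is an infinite Engel $2$-group generated by finitely many
  finite-state automorphisms of $X^*$. In other words, some automaton
  group has a finitely generated Engel subgroup that is not nilpotent.
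\end{theorem}

The study of these questions began with Bludov~\cite{bludov}, who
announced that a wreath product of the first Grigorchuk group with a
dihedral group is not Engel. Bartholdi's
results~\cite{bartholdi16,bartholdi17} say that $e=2$ for the first
Grigorchuk group and $e=1$ for the Gupta--Sidki $3$-group. He also
gave an algorithm that recognizes Engel elements under a strong
contraction hypothesis. Corollary~\ref{cor} needs no contraction. By
contrast, Gillibert~\cite{gillibert} constructed an automaton group in
which one cannot decide, given $g$ and $h$, whether some $E_c(g,h)$ is
trivial.

The closest earlier result to Theorem~\ref{thm:main} is due to
Fern\'andez-Alcober, Noce and Tracey~\cite[Theorem~B]{fnt}. They
proved that a branch group with a non-trivial Engel element is
virtually a $p$-group, and that its Engel elements are $p$-elements.
We recover this along the way; what is new is the exact description of
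the Engel elements. Extending~\cite{fgn}, they also proved that
\emph{non-periodic} multi-GGS groups have no non-trivial Engel
element~\cite[Corollary~D]{fnt}. Theorem~\ref{thm:ggs} supplies the
periodic case. For odd $p$, the groups of Theorem~\ref{thm:all} are of
the kind asked for in~\cite[Question~2]{fnt}, and their Engel elements
do not form a subgroup.

The value $e=\infty$ also occurs among finitely generated groups:
Petschick~\cite{petschick} constructed finitely generated Engel branch
groups, acting on trees of growing valency. His idea is to place the
non-trivial states of the generators so far apart that words contract
faster than iterated commutators grow. We use this idea in
\S\ref{ss:contract} and in \S\ref{ss:engel}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A criterion for the Engel property}
Let $H$ be a group, and index the entries of $g\in H^n$ by $\Z/n$.
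Define $D\colon H^n\to H^n$ by
\[(Dg)_i=g_i^{-1}g_{i+1}.\]
This map underlies Bartholdi's algorithm, and
Lemmas~\ref{lem:toengel}--\ref{lem:descent} below are versions of his
arguments.

\begin{definition}
  A tuple $g$ \emph{terminates} if $D^cg=(1,\dots,1)$ for some $c$.
  The group $H$ is \emph{$n$-terminating} if every $g\in H^n$
  terminates.
\end{definition}

The advantage of this property over the Engel property is that it
passes to extensions.

\begin{lemma}\label{lem:basic}
  Let $n\ge2$.
  \begin{enumerate}
  \item The class of $n$-terminating groups is closed under subgroups,
    quotients and extensions. An $n$-terminating group is
    $n'$-terminating for every divisor $n'$ of $n$.
  \item If $n$ is a power of $p$, and $H$ is abelian of exponent
    dividing $p^s$, then $D^{s(n-1)+1}$ is trivial on $H^n$. Hence
    finite $p$-groups are $n$-terminating.
  \item If $H\neq1$ is $n$-terminating, then $n$ is a power of a prime
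    $p$, and $H$ is a $p$-group.
  \item Every $2$-group is $2$-terminating.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The map $D$ commutes with homomorphisms. If $N$ and $H/N$ are
  $n$-terminating, then some $D^cg$ lies in $N^n$, and so terminates.
  An $n'$-tuple may be viewed as a periodic $n$-tuple.

  (2) The group $H^n$ is a module over $\Z[t]/(t^n-1)$, on which $D$
  acts as $t-1$. The polynomial $(t-1)^n-(t^n-1)$ is divisible by $p$
  and vanishes at $1$. So $(t-1)^n=p(t-1)f$ in this ring, for some
  $f$. By induction, $(t-1)^{s(n-1)+1}=p^s(t-1)f^s$.

  (3) Let $\ell$ be a prime such that $\Z/\ell$ is a quotient of a
  cyclic subgroup of $H$. Then $t-1$ is nilpotent in
  $\F_\ell[t]/(t^n-1)$, so $n$ is a power of $\ell$. There is therefore
  only one such prime.

  (4) We have $D(g_0,g_1)=(u,u^{-1})$ with $u=g_0^{-1}g_1$, and
  $D(u,u^{-1})=(u^{-2},u^2)$.
\end{proof}

\begin{lemma}\label{lem:toengel}
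  If $P$ is an $n$-terminating normal subgroup of $G$, then every
  $h\in P$ with $h^n=1$ is Engel in $G$.
\end{lemma}
\begin{proof}
  The map $D$ sends $(u^{h^i})_i$ to $([u,h]^{h^i})_i$. Start from
  $u=[g,h]\in P$.
\end{proof}

\begin{lemma}\label{lem:fromengel}
  Let $G$ act on $\T$, let $h\in G$ be Engel, and let $v$ be a vertex
  whose $h$-orbit has length $n$. Then every subgroup $R\le\rist(v)$
  centralized by $h^n$ is $n$-terminating.
\end{lemma}
\begin{proof}
  For $r\in R^n$ put $\iota(r)=\prod_{i\in\Z/n}r_i^{h^{-i}}$. The
  factors are well defined and have disjoint supports, so
  $\iota\colon R^n\to G$ is an injective homomorphism. We have
  $\iota(r)^h=\iota((r_{i+1})_i)$, so $[\iota(r),h]=\iota(Dr)$. Hence
  $E_c(\iota(r),h)=\iota(D^cr)$ for all $c$.
\end{proof}

For a tuple $g$ of automorphisms of $X^*$, write $g@x=(g_i@x)_i$.

\begin{lemma}\label{lem:descent}
  Suppose that all entries of $g$ induce the same permutation of $X$,
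  and let $c\ge1$. Then $D^cg$ is trivial if and only if $D^c(g@x)$ is
  trivial for all $x\in X$.
\end{lemma}
\begin{proof}
  The entries of $Dg$ fix $X$, and $(Dg)@x^{g_0}=D(g@x)$. Taking the
  state at a letter is a homomorphism on the stabilizer of $X$, so
  $(D^cg)@x^{g_0}=D^c(g@x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
Let $h\neq1$ be Engel, and let $v$ be a vertex whose $h$-orbit has
length $n\ge2$. Some power $h^{nN}$ with $N\ge1$ lies in $\Rist(|v|)$.
Let $r\in\rist(v)$ be its component at $v$. Since $h^n$ fixes $v$ and
commutes with $h^{nN}$, it commutes with $r$. By
Lemmas~\ref{lem:fromengel} and~\ref{lem:basic}(3), $r$ has finite
order. So $h^n$ acts on $\T_v$ with finite order.

We may therefore choose $w\in\T_v$ whose $h$-orbit is as long as
possible, say of length $n_w$. This length is a multiple of $n$. The
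orbit length of a descendant of $w$ is a multiple of $n_w$, hence
equal to $n_w$. So $h^{n_w}$ acts trivially on $\T_w$, and centralizes
$\rist(w)$. By Lemma~\ref{lem:fromengel} the group $\rist(w)$ is
$n_w$-terminating. By level-transitivity and Lemma~\ref{lem:basic}(1),
\begin{equation}\label{eq:rist}
  \Rist(|w|)\text{ is $n_w$-terminating.}
\end{equation}
Thus $n_w$ is a power of a prime $p$, and $\Rist(|w|)$ is a $p$-group.

Two finite-index subgroups of the infinite group $G$ intersect
non-trivially, so $p$ depends neither on $h$ nor on $v$. It follows
that $G$ is periodic, and that all orbits of $h$ have $p$-power
length. The order of $h$ is then the length of its longest orbit. If
we take $v$ in such an orbit, $n_w$ is the order of $h$.

Let $P$ be the largest normal $p$-subgroup of $G$. It contains
$\Rist(|w|)$, so $G/P$ is finite, and $G/P$ has no non-trivial normal
$p$-subgroup. By Baer's theorem~\cite{baer}, the Engel elements of a
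finite group lie in its Fitting subgroup. The image of the $p$-element
$h$ in $G/P$ thus lies in a normal $p$-subgroup, and so $h\in P$.
Furthermore $P/\Rist(|w|)$ is a finite $p$-group, so $P$ is
$n_w$-terminating by~\eqref{eq:rist} and Lemma~\ref{lem:basic}. Set
\begin{equation}\label{eq:e}
  e=\sup\{p^k: P\text{ is $p^k$-terminating}\}.
\end{equation}
We have shown that every Engel element lies in $P$ and has order at
most $e$.

Conversely, let $h\in P$ have order $n\le e$. Then $P$ is
$n$-terminating by Lemma~\ref{lem:basic}(1), and $h$ is Engel by
Lemma~\ref{lem:toengel}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
  For (1) we may assume $e>1$. Membership in $P$ is decided in the
  fixed finite group $G/P$. If $e<\infty$, the condition $h^e=1$ is
  decided by the word problem.

  For (2) it suffices to show that a normal $p$-subgroup $N\neq1$ has
  elements of unbounded order. (Applied to $P$, this also shows that
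  $e$ is unique.) Suppose that $h\in N$ has maximal order $n$, and
  pick $v$ in an $h$-orbit of length $n$. For $r,r'\in\rist(v)$ we
  have $[r^{-1},r']=[[r,h],r']\in N$. The group $\rist(v)$ is not
  abelian: if $r$ moves a vertex $u$, then it commutes with no
  non-trivial element of $\rist(u)$. So there is
  $1\neq r\in N\cap\rist(v)$. Then $hr\in N$, and
  $(hr)^n=r^{h^{n-1}}\cdots r^hr\neq1$ because the factors have
  disjoint supports. This contradicts the choice of $h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:all}}
Put $n=pq$. We build a regular branch group that is $q$-terminating
but not $n$-terminating. It is then a $p$-group by
Lemma~\ref{lem:basic}(3), its elements of order $p$ are Engel by
Lemma~\ref{lem:toengel}, and its threshold is $q$ by~\eqref{eq:e}.

Choose $s$ with $2^s\ge16n^2$, and set
\[c_0=s(q-1),\qquad L=2^{c_0+2},\qquad T=s(p-1)q-1.\]
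Then
\begin{equation}\label{eq:room}
  2^T\ge2^{sq-1}=2^{s-3}L\ge2n^2L.
\end{equation}
The group will shorten words by a factor $L$ at each level. A
$q$-tuple passes a level in at most $c_0$ steps of $D$, which is too
few to make up for this. A well-chosen $n$-tuple takes $T$ steps,
which is enough.

\subsection{Some disjoint paths}
Let $\zeta$ be a primitive $n$th root of unity. Put $\pi=\zeta-1$ and
$V=\Z[\zeta]/(p^s)$. Since $(p)=(\pi)^{(p-1)q}$, the chain
\[V\supset\pi V\supset\dots\supset\pi^{T+1}V=0\]
is strictly decreasing. In particular, $\zeta^i\pi^T=\pi^T\neq0$ in
$V$ for all $i$.

Consider the graph with vertex set $V$ that has, for each $z\in V$ and
$k\in\Z/n$, an edge $[z,k]$ from $z-\zeta^k$ to $z$ with label $x_k$.
We call $z$ the \emph{terminus} of this edge. Define words by
$w_{0,k}=x_k$ and $w_{c+1,k}=w_{c,k}^{-1}w_{c,k+1}$, so that $w_{c,k}$
is the $k$th entry of $D^c(x_0,\dots,x_{n-1})$. Let $[z,k]_c$ be the
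path that spells $w_{c,k}$ and ends at $z$. It has $2^c$ edges, and
starts at $z-\zeta^k\pi^c$. Finally put $\gamma_i=[0,i]_T$. This path
runs from $-\pi^T$ to $0$, and ends by traversing $[0,i+T]$ forwards.

The next lemma is an analogue of the theorem of Davis and
Knuth~\cite{davis-knuth} that dragon curves do not overlap.

\begin{lemma}\label{lem:paths}
  The paths $\gamma_i$, $i\in\Z/n$, together traverse each edge at
  most once.
\end{lemma}
\begin{proof}
  The path $[z,k]_{c+1}$ consists of the reverse of
  $[z-\zeta^k\pi^{c+1},k]_c$ followed by $[z,k+1]_c$. By repeated
  halving, the $\gamma_i$ are cut into pieces $[z,k]_c$. We show by
  descending induction on $c$ that the pairs $(z,k)$ of these pieces
  are distinct, and that $z\in\pi^{c+1}V$ for each of them.

  This is clear for $c=T$. Assume it for $c+1\le T$. Then second
  halves have $z\in\pi^{c+2}V$, while first halves have
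  $z\in\pi^{c+1}V\setminus\pi^{c+2}V$. So no first half has the same
  pair as a second half. Moreover, the pair of a first half, or of a
  second half, determines the pair of the piece it comes from. This
  completes the induction, and the case $c=0$ is the lemma.
\end{proof}

Each vertex is the terminus of $n$ edges. By the lemma
and~\eqref{eq:room}, the edges of each $\gamma_i$ have at least $2nL$
distinct termini. We can therefore choose, one after the other, edges
\[[z_{ij},k_{ij}]\text{ on }\gamma_i\qquad(i\in\Z/n,\ 1\le j\le L)\]
such that the $nL$ points $z_{ij}$ are distinct and non-zero.

\subsection{The group}
Let $A=V_1\oplus\dots\oplus V_L$ be a sum of copies of $V$, and
identify $V$ with the diagonal of $A$. The \emph{weight} of an element
of $A$ is its number of non-zero coordinates. In the resulting Hamming
metric, distinct diagonal points are at distance $L$. We call the
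diagonal points $0$ and $z_{ij}$ \emph{marked}.

The alphabet is $X=A$, and $A$ acts on $X^*$ by translating the first
letter. Let $B=\bigoplus_{i,j}B_{ij}$, where $B_{ij}$ is a copy of
$V_j$. An element $\beta=(\beta_{ij})\in B$ acts on $X^*$ by fixing
the first letter, with
\[\beta@0=\beta,\qquad\beta@z_{ij}=\beta_{ij}\in V_j\le A,\qquad
  \beta@x=1\text{ for unmarked }x.\]
Both $A$ and $B$ are finite abelian $p$-groups, and $A\cup B$ is the
set of states of a bounded automaton. Let $G=\langle A,B\rangle$.

\begin{lemma}
  The group $G$ is regular branch over $K=[G,G]$.
\end{lemma}
\begin{proof}
  Clearly $K$ has finite index. For $\beta\in B_{ij}$ put
  $\tilde\beta=\tau\beta\tau^{-1}$, where $\tau\in A$ is the
  translation by $z_{ij}$. Then $\tilde\beta$ fixes $X$, has state
  $\beta_{ij}$ at $0$, and has trivial state at all letters other than
  $0$ and $-z_{ij}$. Since also $\beta@0=\beta$, every element of $G$
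  is the state at $0$ of an element of $G$ that fixes $X$. As $A$ is
  transitive on $X$, it follows that $G$ is level-transitive. It also
  follows that $K_0=\{g\in G:0*g\in K\}$ is normal in $G$.

  Let $u\in V_j$ and $\beta'\in B_{i'j'}$. Choose $i$ with
  $-z_{ij}\neq z_{i'j'}$, and let $\beta\in B_{ij}$ correspond to $u$.
  Then $[\tilde\beta,\beta']=0*[u,\beta']$, so $[u,\beta']\in K_0$.
  These commutators generate $K$ as a normal subgroup, so $0*K\le K$.
  Conjugating by $A$ gives $x*K\le K$ for all letters $x$, and hence
  $v*K\le K$ for all words $v$.
\end{proof}

\subsection{All $q$-tuples terminate}\label{ss:contract}
The weight of a word over $A\cup B$ is the sum of the weights of its
letters from $A$. Let $\|g\|$ be the least weight of a word that
represents $g$. We claim that
\begin{equation}\label{eq:contract}
  \|g@x\|\le1+\|g\|/L\qquad(g\in G,\ x\in X).
\end{equation}
Indeed, a word of weight $\ell$ traces a path of Hamming length $\ell$
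from $x$. Non-trivial states arise only at marked points. They lie in
$B$ at $0$, and in $V_j$ at $z_{ij}$. The path passes from one marked
point to a different one at most $\ell/L$ times. Between two such
passages, the states multiply to a single letter of weight at most
$1$. This proves~\eqref{eq:contract}.

We show that every $g\in G^q$ terminates, by induction on
$\ell=\max_i\|g_i\|$. Put $g'=D^{c_0}g$. Its entries are represented
by words of weight at most $2^{c_0}\ell=L\ell/4$. The group $G$ acts
on $X$ through $A$, so by Lemma~\ref{lem:basic}(2) the entries of
$Dg'$ fix $X$. The entries of $g'$ therefore all induce the same
permutation of $X$. By Lemma~\ref{lem:descent}, it suffices to show
that each $g'@x$ terminates.

If $\ell\ge2$, then the entries of $g'@x$ have norm at most
$1+\ell/4<\ell$, and the induction hypothesis applies. If $\ell\le1$,
then the paths traced from $x$ by the entries of $g'$ stay within
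distance $L/4$ of $x$. Together they meet at most one marked point. So
$g'@x$ lies in $A^q$ or in $B^q$, and terminates by
Lemma~\ref{lem:basic}(2).

\subsection{An $n$-tuple that does not terminate}
Let $\sigma_{ij}=\pm1$ according to whether $\gamma_i$ traverses
$[z_{ij},k_{ij}]$ forwards or backwards. For $k\in\Z/n$ define
$\lambda_k\in B$ by
\[(\lambda_k)_{ij}=\begin{cases}
    \sigma_{ij}\zeta^{i+T}\in V_j&\text{if }k_{ij}=k,\\
    0&\text{otherwise.}\end{cases}\]
Let $\tau_k\in A$ be the translation by the diagonal element
$\zeta^k$, and put $g_k=\tau_k\lambda_k$. Then $g_k$ maps $z-\zeta^k$
to $z$, with state $\lambda_k@z$.

Every entry of $D^Tg$ acts on $X$ as the translation by $\pi^T$. The
state of the $i$th entry at $-\pi^T$ is the product of the elements
$(\lambda_k@z)^{\pm1}$ over the edges $[z,k]$ of $\gamma_i$. Only the
chosen edges $[z_{i'j},k_{i'j}]$ and the edges with terminus $0$ can
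contribute.

By Lemma~\ref{lem:paths}, the chosen edges on $\gamma_i$ are those
with $i'=i$. They contribute $\zeta^{i+T}$ to each $V_j$, and so
$\tau_{i+T}$ in total. The $n$ edges with terminus $0$ are the last
edges of the $n$ paths. So $\gamma_i$ uses only one of them, at its
end, and this contributes $\lambda_{i+T}$. We conclude that
\[(D^Tg)@(-\pi^T)=(g_{i+T})_i.\]

Suppose that $D^cg$ is trivial, with $c$ minimal. Then $c>T$, because
the entries of $D^Tg$ move the first letter. By
Lemma~\ref{lem:descent}, $D^{c-T}$ kills a cyclic shift of $g$, and
therefore kills $g$. This contradicts minimality, and
Theorem~\ref{thm:all} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other examples}
\subsection{GGS groups}
Let $\Gamma=\langle a,b\rangle$ be as in Example~\ref{ex:ggs}.

\begin{lemma}\label{lem:ggs}
  If $j\epsilon_i=i\neq0$ in $\Z/d$, then $E_c(a^{-i},b^j)\neq1$ for
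  all $c$.
\end{lemma}
\begin{proof}
  Put $u=a^{-i}$ and $y=b^j$. Both $y$ and $[u,y]$ fix the letter $0$,
  and
  \[y@0=y,\qquad[u,y]@0=(y^{-1}@i)(y@0)=uy.\]
  In particular $E_1(u,y)\neq1$. Since $[uy,y]=[u,y]^y$, we get for
  $c\ge1$
  \[E_{c+1}(u,y)@0=E_c(uy,y)=E_c(u,y)^y.\]
  The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ggs}]
  (1) Let $d=p$ be prime. Choose $i$ with $\epsilon_i\neq0$, and then
  $j$ with $j\epsilon_i=i$. The element $b^j$ has order $p$ and is not
  Engel. By Lemma~\ref{lem:toengel}, $\Gamma$ is not $p$-terminating.

  Suppose that $\Gamma$ lies in a branch group $G$ that has a
  non-trivial Engel element. By Theorem~\ref{thm:main}
  and~\eqref{eq:e}, $G$ has a normal subgroup $P$ of finite index that
  is an $\ell$-terminating $\ell$-group, for some prime $\ell$. Then
  $\Gamma$ is periodic. It acts on each level of its own tree as a
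  $p$-group, so it is a $p$-group. Now $\Gamma\cap P$ is trivial if
  $\ell\neq p$, and is $p$-terminating if $\ell=p$. In both cases
  $\Gamma$ is an extension of a $p$-terminating group by a finite
  $p$-group. So it is $p$-terminating, a contradiction.

  Periodic GGS and multi-GGS groups of odd prime degree are
  branch~\cite{fz,akt}, so this applies to them. The non-periodic ones
  are covered by~\cite[Corollary~D]{fnt}.

  (2) Let $d=p^k$, and assume that $\Gamma$ is Engel. By
  Lemma~\ref{lem:ggs}, no $i\neq0$ is a multiple of $\epsilon_i$. So
  $\epsilon_i$ is a multiple of $pi$ in $\Z/d$ for all $i\neq0$. Put
  $\Gamma_r=\langle a^{p^r},b\rangle$. The stabilizer of $X$ in
  $\Gamma_r$ is generated by the conjugates of $b$ under
  $\langle a^{p^r}\rangle$. Its states at multiples of $p^r$ lie in
  $\Gamma_{r+1}$, and its states at other letters lie in
  $\langle a\rangle$. Hence $\Gamma_r$ is finite if $\Gamma_{r+1}$ is.
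  Since $\Gamma_k=\langle b\rangle$ is finite, so is $\Gamma$.

  The second Grigorchuk group is a branch
  $2$-group~\cite{grigorchuk,nt}. Its involutions are Engel by
  Lemmas~\ref{lem:basic}(4) and~\ref{lem:toengel}. Its generator $b$
  has order $4$, and is not Engel by Lemma~\ref{lem:ggs} with
  $i=j=1$. So its threshold is $2$.
\end{proof}

\subsection{An Engel group generated by finite automata}\label{ss:engel}
We prove Theorem~\ref{thm:engel}. A finite automaton cannot by itself
count out the growing distances in Petschick's construction. We
therefore let the input word propose them, and we add an arithmetic
test. Words that fail the test lie in orbits on which the group is
easy to control.

\paragraph{Words.}
A \emph{block} is an \emph{address} $f\in(\Z/2^m)^3$ followed by a
bit, which is labelled with a \emph{kind} $\kappa\in\{0,1,2,3\}$. A
\emph{test} is a pair $(f',f'')\in\Z/2^m\times\Z/4^m$ followed by a
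\emph{final bit}, which has no kind. Here $m\ge1$ is arbitrary, and
may differ between blocks and tests. An address is written as $m$
letters from $\{0,1\}^3$, and a pair $(f',f'')$ as $m$ letters from
$\{0,1\}\times\{0,1,2,3\}$, least significant digits first.

A \emph{round} is a non-empty sequence of blocks, the first of kind
$0$, followed by a test. An \emph{initial letter} is an array of $64$
bits, $16$ of each kind. The alphabet $X$ is the disjoint union of
these five types of letters.

Let $\W_k$ be the set of words made of an initial letter and $k$
rounds. For $w\in\W_k$ we look at its last round, or at its initial
letter if $k=0$. We let $N(w)\ge1$ be the number of bits of kind $0$
there. We let $\eta_\kappa(w)$ be the number of bits of kind $\kappa$
there that are equal to $1$, and call
$\eta(w)=(\eta_0,\dots,\eta_3)(w)$ the \emph{height} of $w$.

\paragraph{Generators.}
After reading a word of $\W_k$, each generator has one of the
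following \emph{roles}. The role says how it transforms the next
round, and which role it takes afterwards. Below, $\delta\in\Z^4$ is
zero or plus or minus a basis vector.
\begin{description}
\item[$\radd_\delta$:] Add $(\delta_1,\delta_2,\delta_3)$ to every
  address, and add $\delta_0$ to $f'$. The next role is $\radd_0$.
\item[$\rflip$:] Change the bit of the first block with address $0$,
  if there is one, and let $\delta$ be the resulting change in height.
  Add $\delta_0$ to $f''$. Change the final bit if $f'\neq0$. The next
  role is $\radd_\delta$.
\item[$\rwait$:] Change nothing. If $f'=0$, $f''=0$ and all bits of
  the round are $0$, the next role is $\rwait$. If $f'=0$, $f''=0$,
  and the final bit and all bits of kind $0$ are $1$, it is $\rflip$.
  Otherwise it is $\radd_0$.
\end{description}
For $1\le i\le64$, the generator $a_i$ changes the $i$th bit of the
initial letter, and takes the role $\radd_\delta$, where $\delta$ is
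the change in height. The generator $b$ fixes the initial letter. It
takes the role $\rwait$ if all bits are $0$, the role $\rflip$ if all
bits of kind $0$ are $1$, and the role $\radd_0$ otherwise. Once the
input ceases to be a prefix of a word in some $\W_k$, all generators
copy the remaining letters.

These rules need only a carry and a few flags, and at each step they
permute the letters of a given type and kind. So they define
finite-state automorphisms of $X^*$. The group
$G=\langle a_1,\dots,a_{64},b\rangle$ acts faithfully on
$\bigcup_k\W_k$. The following facts are read off from the rules.

\begin{itemize}
\item[(a)] If a generator $s$ has role $\radd_\delta$ after $w$, then
  $\eta(w^s)=\eta(w)+\delta$. If it has role $\rwait$ or $\rflip$,
  then $s=b$ and $w^b=w$; we then call $w$ a \emph{waiting} or a
  \emph{flipping} point. We have $\eta(w)=0$ at waiting points, and
  $\eta_0(w)=N(w)$ at flipping points.
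\item[(b)] Write the words of $\W_{k+1}$ as $wR$, with $R$ a round.
  On each $G$-orbit, the residues
  \[f-(\eta_1,\eta_2,\eta_3)(w)\text{ (one for each block)},\qquad
    f'-\eta_0(w),\qquad f''-\eta_0(wR)\]
  are constant.
\end{itemize}
By (b), a point $wR$ of a given orbit is determined by $w$ and by the
vector $x$ of all bits of $R$. In these coordinates a generator acts by
\begin{equation}\label{eq:cocycle}
  (w,x)^s=(w^s,\,x+\chi(s,w)),
\end{equation}
where $\chi(s,w)$ is a vector over $\F_2$ that vanishes unless $s$ has
role $\rflip$ after $w$. For a group $\Lambda$, write
$\Phi(\Lambda)$ for the subgroup generated by its squares.
By~\eqref{eq:cocycle}, if $\Lambda\le G$ fixes $w$, then
$\Phi(\Lambda)$ fixes every $wR$.

\begin{lemma}\label{lem:far}
  If an orbit in $\W_k$ contains both a waiting point and a flipping
  point, then $2^{2^k}$ divides the common value of $N$ on that orbit.
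\end{lemma}
\begin{proof}
  For $k=0$ we have $N=16$. Let $O\subset\W_{k+1}$ be such an orbit,
  lying over $O'\subset\W_k$, and let its test have length $m$. A
  waiting point and a flipping point of $O$ both lie over waiting
  points of $O'$, and both have $f'=0$. By (a) and (b),
  $f'\equiv\eta_0(w)\pmod{2^m}$ on all of $O$.

  The two points have different final bits, so some generator changes
  the final bit somewhere in $O$. Hence $O'$ contains a flipping point
  over which $f'\neq0$. So $2^m\nmid N(O')$, while $2^{2^k}\mid N(O')$
  by induction. This gives $m>2^k$.

  Finally, both points have $f''=0$, and their values of $\eta_0$ are
  $0$ and $N(O)$. By (b), $4^m\mid N(O)$.
\end{proof}

\begin{lemma}\label{lem:loops}
  Let $w\in\W_k$. Let $\Lambda\le G$ be generated by words whose paths
  from $w$ are closed. Assume that these paths together meet no
  waiting point, or together meet no flipping point. Then
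  $\Phi(\Lambda)$ fixes every word $wR_1\cdots R_j$ of $\W_{k+j}$.
\end{lemma}
\begin{proof}
  We use induction on $j$, the case $j=0$ being clear. Suppose that
  the paths meet no waiting point. Then, along their lifts, all roles
  after $R_1$ are of the form $\radd_\delta$. So $\Lambda$ changes no
  bit of $R_2,\dots,R_j$. Since $\Phi(\Lambda)$ fixes $wR_1$, it fixes
  $wR_1R_2$, $wR_1R_2R_3$, and so on, by (b).

  Suppose that the paths meet no flipping point.
  By~\eqref{eq:cocycle}, their lifts starting at $wR_1$ are closed,
  and the final bit of $R_1$ is constant along them. That bit is $0$
  at waiting points and $1$ at flipping points. So the hypothesis of
  the lemma holds at $wR_1$, and induction applies.
\end{proof}

\paragraph{The group is Engel.}
Let $n\ge2$ be a power of $2$. By Lemma~\ref{lem:basic}(2), $D^n$ maps
$n$-tuples from any group $\Lambda$ to $n$-tuples from
$\Phi(\Lambda)$. Let $g\in G^n$ have entries of word length at most
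$\ell$. Choose $k$ so large that
\[2\cdot2^{(k+1)n}\ell<2^{2^k},\]
and put $g'=D^{(k+1)n}g$. The group $\Phi(G)$ fixes $\W_0$. By the
remark after~\eqref{eq:cocycle} and induction, the entries of $g'$ fix
$\W_k$. They are words of length at most $2^{(k+1)n}\ell$.

Fix $w\in\W_k$. Each generator changes $\eta_0$ by at most $1$. By (a)
and Lemma~\ref{lem:far}, the closed paths traced from $w$ by the
entries of $g'$ cannot meet both a waiting point and a flipping point.
By Lemma~\ref{lem:loops}, the entries of $D^ng'$ fix all words
$wR_1\cdots R_j$. As $w$ was arbitrary, $D^ng'$ is trivial.

So $G$ is $n$-terminating for every power $n$ of $2$. It is a
$2$-group by Lemma~\ref{lem:basic}(3), and it is Engel by
Lemma~\ref{lem:toengel}.

\paragraph{The group is infinite.}
Let $N\ge16$ be a power of $2$. Call an orbit \emph{$N$-full} if it
contains a waiting point and, for every $t\in\{0,\dots,N\}^3$, a
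flipping point of height $(N,t)$. The orbit $\W_0$ is $16$-full. We
show that over every $N$-full orbit there lies a $4N^2$-full one. Then
$G$ has arbitrarily large orbits.

Let $w$ be a waiting point of an $N$-full orbit, and define $m$ by
$2^m=2N$. Since $(N+1)^3>16N^2$, we can choose $16N^2$ distinct
triples $t\in\{0,\dots,N\}^3$ and leave at least one unchosen. Let $R$
be a round with one block for each chosen $t$, with address $-t$, and
with $4N^2$ blocks of each kind. Let all its addresses and its test
have length $m$, let $f'=0$ and $f''=0$, and let all its bits be $0$.

We work in the orbit of $wR$. Over a flipping point $w'$ of height
$(N,t)$ we have $f'=N\neq0$. The only block with address $0$ there is
the block of $t$, if $t$ was chosen. So $\chi(b,w')$ changes the final
bit, changes the bit of that block if it exists, and changes nothing
else. These vectors span the space of all bit vectors $x$.

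If $w^u=w'$, then $ubu^{-1}$ maps $(w,x)$ to $(w,x+\chi(b,w'))$. So
the orbit contains $(w,x)$ for every $x$. At these points $f'=0$, and
$f''$ is the number of bits of kind $0$ equal to $1$, modulo
$4^m=4N^2$. Hence $(w,0)$ is a waiting point. Moreover $(w,x)$ is a
flipping point whenever the final bit and all bits of kind $0$ are
$1$. The orbit is therefore $4N^2$-full.

Thus $G$ is a finitely generated infinite torsion group, and so it is
not nilpotent. Theorem~\ref{thm:engel} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing remarks}
Theorem~\ref{thm:main} fails for weakly branch groups. Write binary
words as $x_1y_1x_2y_2\cdots$, and let $h$ add $1$ to the binary
number $x_1x_2\cdots$, least significant digit first. Let $N_m$ be the
finite $2$-group of automorphisms that alter only the letters
$y_1,\dots,y_m$. It is normalized by $h$ and centralized by $h^{2^m}$,
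so $\langle N_m,h\rangle$ is nilpotent. The union of these groups is
weakly branch and locally nilpotent, and $h$ is an Engel element of
infinite order in it. This answers~\cite[Question~1]{fnt}.

Our results leave one case undecided for automaton groups.
Theorem~\ref{thm:all} realizes all finite thresholds, but not
$e=\infty$. The group of Theorem~\ref{thm:engel} does not fill this
gap. It is not closed under taking states: the states $\radd_\delta$
with $\delta\neq0$ have infinite order.

\begin{question}
  Can a branch automaton group have infinite threshold? Is there an
  Engel automaton group that is not nilpotent?
\end{question}

The algorithm of Corollary~\ref{cor} depends on the group through $P$
and $e$. We do not know how to find these data in general.

\begin{question}
  Can the threshold of a regular branch group be computed from a
  bounded automaton that generates it? Is it equal to $2$ for all the
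  periodic groups $G_\omega$ in Grigorchuk's uncountable family?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{akt} T.~Alexoudas, B.~Klopsch and A.~Thillaisundaram,
  \emph{Maximal subgroups of multi-edge spinal groups}, Groups Geom.
  Dyn. \textbf{10} (2016), 619--648.
\bibitem{baer} R.~Baer, \emph{Engelsche Elemente Noetherscher
  Gruppen}, Math. Ann. \textbf{133} (1957), 256--270.
\bibitem{bartholdi16} L.~Bartholdi, \emph{Algorithmic decidability of
  Engel's property for automaton groups}, Computer Science---Theory and
  Applications, Springer, 2016, 29--40; arXiv:1512.01717.
\bibitem{bartholdi17} L.~Bartholdi, \emph{Decidability problems in
  automaton semigroups}, arXiv:1705.04598.
\bibitem{bgs} L.~Bartholdi, R.~I. Grigorchuk and Z.~\v{S}uni\'k,
  \emph{Branch groups}, Handbook of Algebra, Vol.~3, North-Holland,
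  2003, 989--1112.
\bibitem{bludov} V.~V. Bludov, \emph{An example of not Engel group
  generated by Engel elements}, A Conference in Honor of Adalbert
  Bovdi's 70th Birthday, Debrecen, 2005.
\bibitem{davis-knuth} C.~Davis and D.~E. Knuth, \emph{Number
  representations and dragon curves}, J. Recreational Math. \textbf{3}
  (1970), 66--81 and 133--149.
\bibitem{fgn} G.~A. Fern\'andez-Alcober, A.~Garreta and M.~Noce,
  \emph{Engel elements in some fractal groups}, arXiv:1801.04595.
\bibitem{fnt} G.~A. Fern\'andez-Alcober, M.~Noce and G.~M. Tracey,
  \emph{Engel elements in weakly branch groups}, J. Algebra
  \textbf{554} (2020); arXiv:1910.07296.
\bibitem{fz} G.~A. Fern\'andez-Alcober and A.~Zugadi-Reizabal,
  \emph{GGS-groups: order of congruence quotients and Hausdorff
  dimension}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1993--2017.
\bibitem{gillibert} P.~Gillibert, \emph{An automaton group with
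  undecidable order and Engel problems}, J. Algebra \textbf{497}
  (2018), 363--392.
\bibitem{golod} E.~S. Golod, \emph{Some problems of Burnside type},
  Proc. Internat. Congr. Math. (Moscow, 1966), Mir, 1968, 284--289.
\bibitem{grigorchuk} R.~I. Grigorchuk, \emph{On Burnside's problem on
  periodic groups}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980),
  53--54.
\bibitem{gupta-sidki} N.~Gupta and S.~Sidki, \emph{On the Burnside
  problem for periodic groups}, Math. Z. \textbf{182} (1983), 385--388.
\bibitem{nt} M.~Noce and A.~Thillaisundaram, \emph{Hausdorff dimension
  of the second Grigorchuk group}, Internat. J. Algebra Comput.
  \textbf{31} (2021).
\bibitem{petschick} J.~M. Petschick, \emph{On finitely generated Engel
  branch groups}, J. Lond. Math. Soc. (2024).
\end{thebibliography}
\end{document}
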